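\documentclass[oneside]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tors}{Tors}

\begin{document}

\title[Odd torsion and Fano varieties]{Odd Torsion in the Third Cohomology of Fano Varieties with Mild Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ottem and Rennemo found Fano manifolds with $2$-torsion in $H^3$. No example with odd torsion is known. We do not construct one, but we show that odd torsion appears once projectivity or smoothness is slightly relaxed. Linear sections of the moduli space of $3\times3$ matrices of linear forms have small resolutions which are Moishezon manifolds with $b_2=1$, with semiample and big anticanonical class, and with $\Tors H^3=\Z/3$. They exist in arbitrarily large dimension. For every odd prime $p$ we also construct a terminal Fano variety of Picard number one, with finitely many singular points, whose resolutions have $\Tors H^3=\Z/p$.
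\end{abstract}

\maketitle

\section{Introduction}

The torsion subgroup of $H^3(X,\Z)$ is a stable birational invariant of a smooth projective variety $X$. Artin and Mumford \cite{AM} used it to prove that a unirational threefold can be irrational. Beauville asked whether it can be nonzero on a Fano manifold. Ottem and Rennemo \cite{OR} showed that it can, by constructing Fano manifolds of Picard number one with $H^3=\Z/2$ in every even dimension at least four. Lin, Zhang and Zhang \cite{LZZ} recently found a weak Fano fourfold of a different kind, again with the group $\Z/2$. To our knowledge, odd torsion has not been found on any Fano or weak Fano manifold. It does occur on resolutions of the quotients $\PP(V)/\Gamma$ of Saltman \cite{Sa} and Bogomolov \cite{Bo}, but these quotients have large singular loci.

The examples of \cite{OR} are linear sections of the double cover of the locus of quadrics of rank at most four in $m$ variables. For $m=5$ this is the double quintic symmetroid, from which Hosono and Takagi \cite{HT} obtained Calabi--Yau threefolds by taking sections that miss the singular locus. The double cover is also the moduli space of $2\times2$ matrices of linear forms (see \cite{CM}). Its index is $2m$ and its singular locus has dimension $2m-2$, so that $2m-1$ hyperplanes remove the singularities and leave a Fano manifold.

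To obtain $3$-torsion, it is natural to try the moduli space $M$ of $3\times3$ matrices of linear forms. Here the same count fails: the index is $3m$, while the singular locus has dimension $5m-8$. We observe that only a part of the singular locus needs to be removed. The diagonal matrices form a locus of dimension $3m-3$, which a Fano section $X$ can avoid. Every remaining singular point is the sum of two blocks of \emph{different} sizes. This asymmetry selects one of the two local small resolutions at each such point, and the selected resolutions glue.

\medskip

Our first result (\textbf{Theorem \ref{thm:three}}) is that the small resolution $X^+$ obtained in this way is a simply connected Moishezon manifold with
\[
\Pic X^+=\Z H,\qquad -K_{X^+}=\iota H,\qquad \Tors H^3(X^+,\Z)\simeq\Z/3,
\]
where $H$ is semiample and big. We obtain $\iota=2$ in dimensions $3,9,15,\dots$ and $\iota=1$ in dimensions $8,14,20,\dots$. The variety $X$ itself is a locally factorial terminal Fano variety with simply connected smooth locus.

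Our second result (\textbf{Theorem \ref{thm:p}}) gives, for each prime $p\geq5$, a terminal Fano variety of Picard number one with finitely many cyclic quotient singularities, whose resolutions have $\Tors H^3\simeq\Z/p$. Together with the three-dimensional case of the first result, this provides examples with isolated singularities for all odd primes.

These results do not settle the problem for smooth projective Fano varieties. The manifold $X^+$ is not projective, and the varieties of the second result are singular. The first result does show that an obstruction to $3$-torsion, if there is one, must use more than smoothness and the nefness and bigness of $-K$.

Our computation of the torsion of $X^+$, through a presentation as a quotient and a Lefschetz theorem, follows the method of \cite{OR}. Exceptional curves which are torsion in homology are familiar from nodal Calabi--Yau threefolds; see \cite{AMG,KKSS}, and \cite{KM} for the order three. The second construction is modeled on the quotient of a quintic threefold by $(\Z/5)^2$ in \cite{BK}. Its proof is an instance of Bogomolov's criterion \cite{Bo}, in the form developed for general quotients in \cite{KT}.

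\medskip

Section \ref{sec:prelim} records the results that we quote. In Section \ref{sec:M} we describe the singularities of $M$ and the base locus of the linear system of determinants. In Section \ref{sec:X} we construct $X$ and $X^+$, and in Section \ref{sec:top} we compute their topology. Section \ref{sec:p} treats the primes $p\geq5$.

\medskip

\noindent\textbf{Notation:} We work over $\C$. A Fano variety is a normal projective variety with ample anticanonical class. In Sections \ref{sec:M}--\ref{sec:top}, $V$ is a vector space of dimension $m\geq3$, and $r:=2m-4$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quoted results}

Let $Y$ be a smooth projective variety with $H^2(Y,\cO_Y)=0$. Then $\Br Y\simeq\Tors H^3(Y,\Z)$. This applies to every projective resolution of a terminal Fano variety, because terminal singularities are rational and the Kawamata--Viehweg vanishing theorem holds.

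We use the Lefschetz theorem in a form which does not require the linear subspace to be general.

\begin{thm}[{\cite[Part II, \S1.2]{GM}}]\label{thm:GM}
Let $U\subset\PP^N$ be a smooth connected locally closed subvariety of dimension $n$. Let $\Lambda\subset\PP^N$ be a linear subspace of codimension $c$, and let $\Lambda_\delta$ be its $\delta$-neighborhood. For all sufficiently small $\delta>0$, the map $\pi_i(U\cap\Lambda_\delta)\to\pi_i(U)$ is bijective for $i<n-c$.
\end{thm}

A linear space of square matrices is a \emph{compression space} if all its members map some fixed subspace into a fixed subspace of smaller dimension.

\begin{thm}[{\cite{At}, \cite[Theorem 1.1]{EH}}]\label{thm:EH}
A linear space of singular $n\times n$ matrices with $n\leq3$ is a compression space, unless $n=3$ and, in suitable bases of the source and the target, it is the space of all skew-symmetric matrices.
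\end{thm}

\section{The geometry of the moduli space $M$}\label{sec:M}

\subsection{Kronecker modules}

A \emph{module of size $n$} is a linear map $x\colon V\to\Hom(A,B)$ with $\dim A=\dim B=n$. A \emph{submodule} is a pair $(A',B')$ of subspaces with $x(v)A'\subset B'$ for all $v\in V$. The module is \emph{semistable} if $\dim B'\geq\dim A'$ for every submodule. It is \emph{stable} if the inequality is strict for every nonzero proper submodule.

Fix $A=B=\C^3$, and set
\[
R:=\Hom(A,B)\otimes V^*,\qquad G:=(\GL(A)\times\GL(B))/\C^*,\qquad \chi(g,h):=\frac{\det h}{\det g}.
\]
By \cite{Ki}, the above notions of stability agree with those of geometric invariant theory for the character $\chi$. The quotient $M:=R^{ss}/\!/G$ is an irreducible normal projective variety, whose points are the direct sums of stable modules of total size three. The group $G$ acts freely on the stable locus $R^s$, and $M^s:=R^s/G$ is smooth.

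\begin{lem}\label{lem:codim}
The complement of $R^s$ in $R$ has codimension at least $r\geq2$. In particular, $\dim M=9m-17$.
\end{lem}

\begin{proof}
Suppose that $x$ is not stable. After shrinking $A'$ or enlarging $B'$, we find a submodule with $\dim A'=\dim B'\in\{1,2\}$. In either case the pair $(A',B')$ depends on four parameters and imposes $2m$ linear conditions on $x$. Finally, $\dim G=17$.
\end{proof}

An automorphism of a direct sum of stable modules has the same determinant on $A$ and on $B$. Hence $\chi$ is trivial on the stabilizers of the closed orbits in $R^{ss}$. By Kempf's descent lemma \cite[Th\'eor\`eme 2.3]{DN}, it defines an ample line bundle $H$ on $M$. The group $G$ acts on $\det R$ by $\chi^{3m}$ and trivially on $\det\operatorname{Lie}G$, so
\begin{equation}\label{eq:KM}
-K_{M^s}=3mH.
\end{equation}

\subsection{The singularities of $M$}\label{sub:sing}

We write $M\setminus M^s=S\sqcup T$. Here $S$ consists of the sums $E_1\oplus E_2$ with $E_i$ stable of size $i$, and the closed subset $T$ consists of the sums of three modules of size one. The stable modules of sizes one and two have moduli spaces of dimensions $m-1$ and $4m-7$. Therefore
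\begin{equation}\label{eq:dims}
\dim S=5m-8,\qquad \dim T=3m-3.
\end{equation}

Take $x_0=E_1\oplus E_2$ in $S$, with $A=A_1\oplus A_2$ and $B=B_1\oplus B_2$. Its stabilizer is the group $\C^*$ which scales $E_2$. Choose a $\C^*$-stable complement
\[
N=N_0\oplus N_+\oplus N_-\subset R
\]
to the tangent space of the orbit, where $N_0$ consists of block diagonal elements and
\[
N_+\subset\Hom(A_1,B_2)\otimes V^*,\qquad N_-\subset\Hom(A_2,B_1)\otimes V^*.
\]
The weights of $\C^*$ on the three summands are $0$, $1$ and $-1$. We have $N_+\simeq\Ext^1(E_1,E_2)$ and $N_-\simeq\Ext^1(E_2,E_1)$. There are no nonzero homomorphisms between $E_1$ and $E_2$, so both spaces have dimension $2m-4=r$. Let
\[
\cC:=\{a\otimes b\mid a\in N_+,\ b\in N_-\}
\]
be the affine cone over $\PP^{r-1}\times\PP^{r-1}$.

\begin{prop}\label{prop:slice}
Near $[x_0]$, the pair $(M,S)$ is analytically isomorphic to $(N_0\times\cC,\ N_0\times\{0\})$. If $(z,a\otimes b)$ is close to the origin, then the module $x_0+(z,a,b)$ has a submodule of size one if and only if $a=0$.
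\end{prop}

\begin{proof}
By Luna's slice theorem \cite{Lu}, a saturated analytic neighborhood of the orbit of $x_0$ is isomorphic to $G\times^{\C^*}N^\circ$. Here $N^\circ\subset N$ is the inverse image of a neighborhood of the origin in $N/\!/\C^*=N_0\times\cC$. Shrinking this neighborhood, we may assume that the diagonal blocks $E_1(z)$ and $E_2(z)$ are stable and that $N_+\to\Ext^1(E_1(z),E_2(z))$ is bijective.

If $a\neq0$ and $b\neq0$, the orbit is closed and has trivial stabilizer, so the module is stable. If $a=0$, then $E_1(z)$ is a submodule. If $a\neq0$ and $b=0$, the module is a nonsplit extension
\[
0\to E_2(z)\to E\to E_1(z)\to0.
\]
A submodule of size one cannot lie in $E_2(z)$, which is stable. It would therefore map isomorphically onto $E_1(z)$ and split the extension, so there is none. In the last two cases the image in $M$ is $[E_1(z)\oplus E_2(z)]\in S$. This proves both assertions.
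\end{proof}

\subsection{The linear system of determinants}

For $x\in R$, the function $v\mapsto\det x(v)$ is a cubic form $\det x\in\mathsf S^3V^*$. Its coefficients are semi-invariants of weight $\chi$. They define a linear map
\[
\mathsf S^3V\to H^0(M,H).
\]
Let $\Sigma\subset M$ be the base locus of this linear system.

\begin{prop}\label{prop:base}
We have $\Sigma\subset M^s$ and $\dim\Sigma\leq3m-9$. At every point of $R^s$ lying over $\Sigma$, the differential of $\det\colon R\to\mathsf S^3V^*$ has rank $6m-8$.
\end{prop}

\begin{proof}
The image of a semistable module is not a compression space. By Theorem \ref{thm:EH}, stable modules of size one or two have nonzero determinant. Hence $\Sigma$ is disjoint from $S\cup T$.

By the same theorem, a point of $\Sigma$ is represented by $x=\kappa\circ\pi$, where $\pi\colon V\to\C^3$ is surjective and $\kappa(w)$ is the skew-symmetric matrix of $a\mapsto w\times a$. For $g\in\GL_3$ we have $\kappa(gw)=(\det g)\,{}^tg^{-1}\kappa(w)g^{-1}$. Thus the isomorphism class of $x$ depends only on $\ker\pi$, which gives $\dim\Sigma\leq3(m-3)$.

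The adjugate of $\kappa(w)$ is $w\,{}^tw$. Hence the differential of $\det$ at $x$ sends $y\in R$ to the cubic form
\[
v\mapsto{}^t\pi(v)\,y(v)\,\pi(v).
\]
Its image consists of the cubic forms of degree at least two in the three coordinates of $\pi$. This space has dimension $10+6(m-3)=6m-8$.
\end{proof}

\section{The Fano variety $X$ and its small resolution}\label{sec:X}

\subsection{The linear section $X$}

Fix $\iota\in\{1,2\}$ with $(m,\iota)\neq(3,1)$, and put $c:=3m-\iota$.

\begin{defn}
Let $s_1,\dots,s_c\in H^0(M,H)$ be the images of $c$ general elements of $\mathsf S^3V$. We define $X\subset M$ to be their common zero scheme, and we set $X^\circ:=X\cap M^s$ and $S_X:=X\cap S$.
\end{defn}

\begin{prop}\label{prop:X}
\textup{(1)} $X\cap T=\emptyset$.

\textup{(2)} The section $(s_1,\dots,s_c)$ of $H^{\oplus c}$ vanishes transversally on $M^s$ and on $S$.

\textup{(3)} $X$ has pure dimension $6m-17+\iota\geq3$. Its singular locus is $S_X$, which is smooth and nonempty of dimension $2m-8+\iota$. Along $S_X$, the variety $X$ is locally the product of a smooth variety and $\cC$.

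\textup{(4)} $X$ has Gorenstein terminal singularities, and $-K_X=\iota H$.
\end{prop}

\begin{proof}
(1) The linear system has no base point on $T$, and $\dim T=3m-3<c$.

(2) On $S$ and on $M^s\setminus\Sigma$ this is Bertini's theorem. At a point of $\Sigma$, transversality fails precisely when our $c$ linear forms on $\mathsf S^3V^*$ become linearly dependent on the image of the differential of $\det$. By Proposition \ref{prop:base}, this is a condition of codimension
\[
(6m-8)-c+1=3m-7+\iota>\dim\Sigma
\]
on the forms. A general choice of forms therefore satisfies it at no point of $\Sigma$.

(3) The dimensions follow from (2), Lemma \ref{lem:codim} and (\ref{eq:dims}). The closure of $S$ is projective of dimension at least $c$, so it meets $X$. By (1), the intersection lies in $S$.

Near a point of $S_X$, we regard the $s_i$ as functions on $N_0\times\cC$. Their restrictions to $N_0\times\{0\}$ have independent differentials. By the implicit function theorem, $X$ is a graph over $N_0'\times\cC$ for a linear subspace $N_0'\subset N_0$ of codimension $c$.

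(4) The cone $\cC$ is normal and Gorenstein. The blow-up of its vertex is a resolution, with discrepancy $r-1\geq1$. The formula for $K_X$ follows from (\ref{eq:KM}) by adjunction on $X^\circ$.
\end{proof}

\subsection{The small resolution $X^+$}

Let $Z^+\subset R^{ss}$ be the set of modules which lie over $X$ and have no submodule of size one. It is open in the inverse image of $X$, and it contains the inverse image of $X^\circ$.

\begin{prop}\label{prop:small}
The quotient $X^+:=Z^+/G$ is a compact complex manifold, and $Z^+\to X^+$ is a principal $G$-bundle. The natural map $f\colon X^+\to X$ is an isomorphism over $X^\circ$. The set $f^{-1}(S_X)$ is a $\PP^{r-1}$-bundle over $S_X$ and has codimension $r$ in $X^+$. The blow-up of $X^+$ along it is the blow-up $\widetilde X$ of $X$ along $S_X$.
\end{prop}

\begin{proof}
Over $X^\circ$ there is nothing to prove. Near a point of $S_X$, Proposition \ref{prop:slice} shows that $Z^+$ is given in the slice by the equations of $X$ and the condition $a\neq0$. The group $\C^*$ acts freely and properly on this set. By the proof of Proposition \ref{prop:X} (3), the map $f$ is locally the product of the identity of $N_0'$ with
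\[
\cC^+:=\bigl((N_+\setminus\{0\})\times N_-\bigr)/\C^*\longrightarrow\cC,\qquad [a,b]\mapsto a\otimes b.
\]
Here $\cC^+$ is the total space of $\cO(-1)^{\oplus r}$ on $\PP(N_+)$. The map $\cC^+\to\cC$ is proper and contracts exactly the zero section. The blow-up of $\cC^+$ along the zero section is the blow-up of $\cC$ at its vertex. All the assertions follow from this local description.
\end{proof}

Since $\widetilde X$ is smooth and projective, $X^+$ is a Moishezon manifold. Since $f$ is small, $-K_{X^+}=\iota f^*H$.

\section{The topology of $X^+$}\label{sec:top}

\subsection{Homotopy groups}

The determinants on $A$ and $B$ identify
\[
\pi_1(G)=\Z^2/\Z\cdot(3,3)\simeq\Z\oplus\Z/3.
\]

\begin{prop}\label{prop:pi}
$X^\circ$ and $X^+$ are connected and simply connected. The boundary map $\pi_2(X^+)\to\pi_1(G)$ of the bundle $Z^+\to X^+$ is an isomorphism.
\end{prop}

\begin{proof}
\textbf{Step 1. The space $M^s$.}
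By Lemma \ref{lem:codim}, $R^s$ is obtained from a vector space by removing a closed subvariety of real codimension at least four. Hence $R^s$ is $2$-connected. The homotopy sequence of $R^s\to M^s$ shows that $M^s$ is simply connected and that $\pi_2(M^s)\simeq\pi_1(G)$.

\textbf{Step 2. From $M^s$ to $X^\circ$.}
Let $\widetilde M$ be the blow-up of $M\setminus T$ along $S$, with exceptional divisor $D$. By Proposition \ref{prop:slice}, both $\widetilde M$ and $D$ are smooth, and $\widetilde M\setminus D=M^s$. By Proposition \ref{prop:X}, the inverse image of $X$ is the compact submanifold $\widetilde X\subset\widetilde M$, and it is transverse to $D$. We may therefore choose a tubular neighborhood $\mathcal U$ of $\widetilde X$ in which $D\cap\mathcal U$ is a union of fibers. Then $X^\circ=\widetilde X\setminus D$ is a deformation retract of $\mathcal U\setminus D$.

Embed $M$ in a projective space by $|dH|$ for some large $d$. The sections $s_1^d,\dots,s_c^d$ are linearly independent, because the $s_i$ form part of a coordinate system at a point of $X^\circ$. They define a linear subspace $\Lambda$ of codimension $c$ with $\Lambda\cap M=X$ as sets.

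For small $\delta$, the set $M\cap\Lambda_\delta$ avoids $T$, and its inverse image in $\widetilde M$ lies in $\mathcal U$. We thus have inclusions
\[
X^\circ\ \subset\ M^s\cap\Lambda_\delta\ \subset\ \mathcal U\setminus D\ \subset\ M^s.
\]
The composite of the first two is a homotopy equivalence. The composite of the last two is bijective on $\pi_i$ for $i\leq2$ by Theorem \ref{thm:GM}, since $\dim M-c\geq3$. Consequently the middle inclusion is both surjective and injective on these $\pi_i$. It follows that $\pi_i(X^\circ)\to\pi_i(M^s)$ is bijective for $i\leq2$.

\textbf{Step 3. From $X^\circ$ to $X^+$.}
The complement of $X^\circ$ in $X^+$ is a closed submanifold of real codimension $2r\geq4$. Hence $\pi_i(X^\circ)\to\pi_i(X^+)$ is bijective for $i\leq2$. The $G$-bundles on $X^+$ and on $M^s$ agree over $X^\circ$, which gives the assertion on the boundary map.
\end{proof}

\subsection{The result for the prime three}

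\begin{thm}\label{thm:three}
Let $m\geq3$ and $\iota\in\{1,2\}$, with $(m,\iota)\neq(3,1)$.

\textup{(1)} $X^+$ is a simply connected Moishezon manifold of dimension $6m-17+\iota$, with
\[
H_2(X^+,\Z)\simeq\Z\oplus\Z/3,\qquad \Tors H^3(X^+,\Z)\simeq\Z/3.
\]
Its Picard group is generated by the semiample and big class $f^*H$, and $-K_{X^+}=\iota f^*H$. A line in a positive-dimensional fiber of $f$ generates the torsion subgroup of $H_2(X^+,\Z)$.

\textup{(2)} $X$ is a locally factorial terminal Fano variety of index $\iota$, with class group $\Z H$ and with simply connected smooth locus. Every smooth projective variety birational to $X$ has Brauer group $\Z/3$. In particular, $X$ is not stably rational.
\end{thm}

\begin{proof}
(1) By Proposition \ref{prop:pi} and the Hurewicz theorem, $H_2(X^+,\Z)\simeq\pi_1(G)$. The universal coefficient theorem gives $H^2(X^+,\Z)\simeq\Z$ and $\Tors H^3(X^+,\Z)\simeq\Z/3$.

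The character $\chi$ induces the surjection $(i,j)\mapsto j-i$ from $\pi_1(G)$ to $\Z$. Hence $c_1(f^*H)$ generates $H^2(X^+,\Z)$. Since $X$ is a terminal Fano variety, $H^i(X^+,\cO)=H^i(X,\cO)=0$ for $i>0$. The exponential sequence now gives $\Pic X^+=\Z f^*H$.

Over a line in $\PP(N_+)$, the bundle $Z^+$ is induced from the Hopf bundle by the cocharacter of $G$ which scales $A_2$ and $B_2$. The class of this cocharacter is $(2,2)$, which has order three in $\Z^2/\Z\cdot(3,3)$.

(2) The variety $X$ is connected by Proposition \ref{prop:pi}, and it is normal, so it is irreducible. As $f$ is small, Weil divisors on $X$ correspond to divisors on $X^+$. By (1), the class group of $X$ is generated by the Cartier divisor $H$, so $X$ is locally factorial. The assertions on the singularities, the index and the smooth locus are Propositions \ref{prop:X} and \ref{prop:pi}.

Blowing up a submanifold adds its $H^1$, which is torsion free, to $H^3$. Hence
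\[
\Br\widetilde X\simeq\Tors H^3(\widetilde X,\Z)\simeq\Tors H^3(X^+,\Z)\simeq\Z/3.
\]
The Brauer group is a stable birational invariant of smooth projective varieties, which completes the proof.
\end{proof}

\begin{rem}
For $(m,\iota)=(3,2)$ we have $r=2$ and $\dim S_X=0$. Thus $X$ is a threefold of index two whose singularities are finitely many ordinary double points.
\end{rem}

\begin{rem}
The last assertion of (1) shows that $X^+$ is not K\"ahler. Cutting further does not repair this. To remove $S$ one needs $5m-7$ hyperplanes. The section is then Fano only if $5m-7<3m$, that is, for $m=3$, and in that case it is a surface.
\end{rem}

\section{The primes $p\geq5$}\label{sec:p}

\subsection{A quotient of the Fermat hypersurface}

Let $p\geq5$ be a prime and $\zeta$ a primitive $p$-th root of unity. Let $\Gamma\simeq(\Z/p)^2$ be the additive group of $\mathbb F_{p^2}$, and set
\[
Q:=\{z\in\mathbb F_{p^2}\mid z^{p+1}=1\}.
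\]
The set $Q$ has $p+1$ elements. It is a level set of the norm, which is an anisotropic quadratic form on the $\mathbb F_p$-plane $\mathbb F_{p^2}$. Hence no three points of $Q$ lie on an affine line.

Take homogeneous coordinates $y_z$ $(z\in Q)$ on $\PP^p$, and let $g\in\Gamma$ act by $y_z\mapsto\zeta^{\Tr(gz)}y_z$. This action preserves the smooth hypersurface
\[
Y:=\Bigl\{\sum_{z\in Q}y_z^p=0\Bigr\}\subset\PP^p.
\]
We define $X_p:=Y/\Gamma$.

\begin{prop}\label{prop:fermat}
$X_p$ is a $\mathbb Q$-factorial terminal Fano variety of dimension $p-1$ and Picard number one. It has exactly $\binom{p+1}{2}$ singular points, each of which is a cyclic quotient singularity of order $p$.
\end{prop}

\begin{proof}
An element $g\neq0$ fixes a point $y$ if and only if $\Tr(gz)$ is constant on the support $\{z\mid y_z\neq0\}$. The support then lies on an affine line, so it has at most two elements. No point of $Y$ has support of size one.

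For each pair $\{z,z'\}\subset Q$, there are $p$ points of $Y$ with this support. Their common stabilizer is the group $\{g\mid\Tr(g(z-z'))=0\}$ of order $p$, and they form a single orbit.

At such a point, the ratios $y_w/y_z$ with $w\neq z,z'$ are local coordinates on $Y$. A nonzero element $g$ of the stabilizer acts on them with the weights $\Tr(g(w-z))$. Since no three points of $Q$ are collinear, these $p-1$ weights are nonzero, and each value occurs at most twice. Represented in $\{1,\dots,p-1\}$, their sum is at least
\[
2\Bigl(1+2+\dots+\frac{p-1}{2}\Bigr)=\frac{p^2-1}{4}>p.
\]
By the Reid--Tai criterion \cite[(4.11)]{Re}, the quotient singularity is terminal.

The quotient map is finite and \'etale in codimension one. Also $-K_Y=\cO_Y(1)$ generates $\Pic Y$, by adjunction and the Lefschetz theorem. The remaining assertions follow.
\end{proof}

\subsection{The Brauer group}

\begin{thm}\label{thm:p}
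For every prime $p\geq5$, a projective resolution $\widetilde X_p$ of $X_p$ satisfies
\[
\Br\widetilde X_p\simeq\Tors H^3(\widetilde X_p,\Z)\simeq\Z/p.
\]
\end{thm}

\begin{proof}
Let $Y^\circ\subset Y$ be the locus where $\Gamma$ acts freely, and put $X_p^\circ:=Y^\circ/\Gamma$. By birational invariance, we may assume that $\widetilde X_p\to X_p$ is an isomorphism over $X_p^\circ$.

The complement of $Y^\circ$ is finite, and $Y$ is a smooth Fano hypersurface of dimension at least four. Hence the units on $Y^\circ$ are constant, $\Pic Y^\circ=\Z\,\cO(1)$, and $\Br Y^\circ=\Br Y=0$ by purity. The Hochschild--Serre spectral sequence gives an exact sequence
\[
\Pic X_p^\circ\to(\Pic Y^\circ)^\Gamma\to H^2(\Gamma,\C^*)\to\Br X_p^\circ\to H^1(\Gamma,\Pic Y^\circ).
\]
The first map is surjective because $\cO(1)$ is $\Gamma$-linearized, and the last group is $\Hom(\Gamma,\Z)=0$. Therefore
\[
\Br X_p^\circ\simeq H^2(\Gamma,\C^*)\simeq\Z/p.
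\]
Identify $\Z/p$ with $\mu_p$ by means of $\zeta$. A generator of $\Br X_p^\circ$ is then the image of $u\cup v\in H^2(\Gamma,\Z/p)$, where $u,v$ is a basis of $H^1(\Gamma,\Z/p)$.

The restriction $\Br\widetilde X_p\to\Br X_p^\circ$ is injective, so it remains to extend this generator. Let $\gamma\in H^2(X_p^\circ,\Z/p)$ be the pull-back of $u\cup v$. On a small punctured neighborhood of a singular point, the covering $Y^\circ\to X_p^\circ$ is induced from a covering whose group is the cyclic stabilizer $\Gamma_y$. The restrictions of $u$ and $v$ to $\Gamma_y$ are linearly dependent. As $p$ is odd, their cup product vanishes. Thus $\gamma$ is zero on each punctured neighborhood.

Now $\widetilde X_p$ is the union of $X_p^\circ$ and the inverse images of small disjoint neighborhoods of the singular points. By the Mayer--Vietoris sequence, $\gamma$ extends to a class in $H^2(\widetilde X_p,\Z/p)$. The image of this class in $\Br\widetilde X_p$ restricts to the generator of $\Br X_p^\circ$.
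\end{proof}

\end{document}
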